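\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\tuple}[1]{\mathbf{#1}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\red}{\leq_{\mathrm{W}}}
\newcommand{\sred}{\leq_{\mathrm{sW}}}
\newcommand{\nsred}{\nleq_{\mathrm{sW}}}
\newcommand{\soc}{\leq_{\mathrm{soc}}}

\begin{document}

\title{On the number of colors in Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dorais, Dzhafarov, Hirst, Mileti, and Shafer proved that if $j<k$, then Ramsey's theorem for $n$-tuples and $k$ colors is not strongly Weihrauch reducible to Ramsey's theorem for $n$-tuples and $j$ colors. We give a short, self-contained combinatorial proof. It involves no Turing jumps, no basis theorems, and no bounds on the complexity of homogeneous sets, and it compares the two numbers of colors by a single use of the pigeonhole principle. The proof makes no assumption about the forward functional, and a variant of it answers two questions of Monin and Patey on omniscient reductions.
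\end{abstract}

\maketitle

\section{Introduction}

Two theorems may follow easily from one another even though a single application of the first cannot do the work of the second. Uniform reducibilities make such differences visible, by treating each theorem as a problem with instances and solutions. A basic example is the dependence of Ramsey's theorem on the number of colors.

\begin{statement}[$\RT^n_k$]
Each coloring $f \colon [\omega]^n \to k$ is constant on $[H]^n$ for some infinite $H \subseteq \omega$.
\end{statement}

\noindent A set $H$ with $f$ constant on $[H]^n$ is \emph{homogeneous} for $f$, and the constant value is its \emph{color}. The instances of $\RT^n_k$ are the colorings, and the solutions are their infinite homogeneous sets.

\begin{definition}
A problem $\mathsf{P}$ is \emph{strongly Weihrauch reducible} to a problem $\mathsf{Q}$, written $\mathsf{P} \sred \mathsf{Q}$, if there are Turing functionals $\Phi$ and $\Psi$ such that $\Phi$ sends each instance $X$ of $\mathsf{P}$ to an instance of $\mathsf{Q}$, and $\Psi$ sends each solution to $\Phi(X)$ to a solution to $X$. Allowing $\Psi$ to consult $X$ as well gives \emph{Weihrauch reducibility}, $\red$.
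\end{definition}

The main theorem of Dorais, Dzhafarov, Hirst, Mileti, and Shafer \cite[Theorem 3.1]{DDHMS} is that $\RT^n_k \nsred \RT^n_j$ whenever $n \geq 1$ and $2 \leq j<k$. Their proof first amplifies a supposed reduction into one that doubles the number of colors. Their Squashing Theorem then reduces infinitely many instances to one, and the contradiction comes from coding $\emptyset^{(n)}$ into a sequence of instances and applying a bound of Jockusch \cite{Jockusch} on the jumps of homogeneous sets. Brattka and Rakotoniaina \cite{BR}, Hirschfeldt and Jockusch \cite{HJ}, and Patey \cite{Patey} later obtained the separation for $\red$, and Patey even for non-uniform computable reducibility when $n \geq 2$. For $n \geq 2$, all these arguments depend on the effectiveness of the coloring produced by $\Phi$.

We show that the theorem of \cite{DDHMS} needs no effective analysis of Ramsey's theorem at all. Lemma~\ref{L:intervals} lets us treat $\Psi$ as if it merely selected a subset of its input. Lemma~\ref{L:two_colors} provides a $k$-coloring such that every $j$-coloring confuses two of its homogeneous sets of different colors. We then let $\Psi$ read one of these sets until it commits to a color, and switch to the other. From computability theory we use only that there are countably many functionals and that computations are finite. The one classical result we need is Galvin's lemma that open sets are Ramsey, whose short proof is included in Appendix~\ref{A:Galvin}. We do not reprove the later extension to $\red$.

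The closest earlier work is that of Goto \cite{Goto} on Borel--Tukey morphisms. Lemma~\ref{L:intervals} is a version for Turing functionals of the overlap normalization in \cite[Section 2]{Goto}. That result is obtained there from a fusion of applications of the Galvin--Prikry theorem, followed by a trimming step and a block construction; we use Galvin's lemma once. Goto \cite[Section 3.3]{Goto} also gives the pigeonhole and switching argument for $n=1$, and we follow it. For $n \geq 2$, however, Goto appeals to Patey's theorem, which is proved by forcing. Our main new ingredient is the inductive step of Lemma~\ref{L:two_colors}, which carries the elementary argument to every exponent.

The proof occupies Sections~\ref{S:intervals} and~\ref{S:colors}. In Section~\ref{S:soc}, which is not needed for it, we adapt it to answer two questions of Monin and Patey \cite{MP}.

We write $[X]^n$ and $[X]^\omega$ for the collections of $n$-element and of infinite subsets of $X$, and give $[\omega]^\omega$ the topology it inherits from $2^\omega$. Boldface letters denote finite sets, also viewed as increasing tuples. For sets $E$ and $T$, the notation $E<T$ means that each element of $E$ is below each element of $T$. Given a sequence $y_0<y_1<\cdots$ and a finite or infinite set $H \subseteq \omega$, we put $y_H=\{y_i : i \in H\}$.

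\section{Galvin's lemma and intervals}\label{S:intervals}

We begin by recalling the Ramsey property of open sets.

\begin{lemma}[Galvin \cite{Galvin}]\label{L:Galvin}
If $\mathcal{O} \subseteq [\omega]^\omega$ is open, then every infinite set $M$ has an infinite subset $X$ such that $[X]^\omega$ is contained in $\mathcal{O}$ or disjoint from $\mathcal{O}$.
\end{lemma}

We use it to surround certain numbers $m_i$ by intervals, so that an infinite set computed from some of the $m_i$ must keep visiting the intervals around those same $m_i$. The use of Galvin's lemma to control computations from all subsets of a set goes back to Soare \cite{Soare}. Reading an infinite set as a list of endpoints is also an old device (see Mathias \cite{Mathias}).

\begin{lemma}\label{L:intervals}
Every infinite set $M$ contains numbers
\begin{equation}\label{E:triples}
a_0<m_0<b_0<a_1<m_1<b_1<\cdots
\end{equation}
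such that, for each infinite $H \subseteq \omega$, every infinite set computable from $m_H$ meets $[a_i,b_i]$ for infinitely many $i \in H$.
\end{lemma}

\begin{proof}
List the Turing functionals as $\Gamma_0,\Gamma_1,\ldots$, with each appearing infinitely often. For an infinite set $Y=\{y_0<y_1<\cdots\}$, let
\[
D(Y)=\{\Gamma_i(Y)(y_i) : i \in \omega \text{ and } \Gamma_i(Y)(y_i)\downarrow\ \geq y_i\}.
\]
Then $D(Y)$ has at most $i$ elements below $y_i$. It also has infinite intersection with every infinite $Y$-computable set $S$, because the function $x \mapsto \min\{z \in S : z \geq x\}$ is $\Gamma_i(Y)$ for infinitely many $i$.

Call an infinite set \emph{good} if, when it is enumerated as in \eqref{E:triples}, we have
\[
D(\{m_0,m_1,\ldots\}) \subseteq \bigcup_{i \in \omega}[a_i,b_i].
\]
A failure of this inclusion is witnessed by a finite initial segment of the set, so the sets that are not good form an open class.

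Every infinite set $X$ has a good subset. Indeed, choose $a_0<m_0<m_1<\cdots$ in $X$ with at least $i+3$ elements of $X$ strictly between $m_i$ and $m_{i+1}$. These elements bound at least $i+2$ disjoint open intervals, while $D=D(\{m_0,m_1,\ldots\})$ has at most $i+1$ elements below $m_{i+1}$. So one of the intervals misses $D$, and we take its endpoints as $b_i$ and $a_{i+1}$. Since $D$ has no element below $m_0$, the resulting set is good.

By Galvin's lemma, $M$ therefore has an infinite subset all of whose infinite subsets are good. Enumerate it as in \eqref{E:triples}. If $H$ is infinite, then $\{a_i,m_i,b_i : i \in H\}$ is good, which means that $D(m_H) \subseteq \bigcup_{i \in H}[a_i,b_i]$. As every infinite set computable from $m_H$ contains infinitely many elements of $D(m_H)$, the lemma follows.
\end{proof}

\section{Separating different numbers of colors}\label{S:colors}

From now on, fix $j$ and $k$ with $1 \leq j<k$. In this section we prove the main theorem.

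\begin{theorem}[Dorais, Dzhafarov, Hirst, Mileti, and Shafer \cite{DDHMS}]\label{T:main}
For every $n \geq 1$, we have $\RT^n_k \nsred \RT^n_j$.
\end{theorem}

The reason for the theorem is the following combinatorial fact. To pass from one exponent to the next, we run the usual construction of an end-homogeneous sequence, due to Erd\H{o}s and Rado \cite{ER}, with somewhere dense sets in place of infinite sets. This leaves enough room to prescribe the values of one coloring while stabilizing those of another.

\begin{lemma}\label{L:two_colors}
For every $n \geq 1$, there is a coloring $f \colon [\omega]^n \to k$ with the following property. For every $g \colon [\omega]^n \to j$, there are infinite sets $A$ and $B$, homogeneous for $f$ with different colors, such that $A \cup B$ is homogeneous for $g$.
\end{lemma}

\begin{proof}
For $n=1$, let $f(x)=x \bmod k$. Each of the $k$ residue classes has an infinite subset on which $g$ is constant. Since $j<k$, two of these subsets receive the same color from $g$, and we take them as $A$ and $B$.

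Suppose $f$ works for $n$. Let $p_0,p_1,\ldots$ be a dense sequence in the space of all colorings $[\omega]^n \to k$, with the product topology, and define $f^+ \colon [\omega]^{n+1} \to k$ by
\[
f^+(\tuple{x},z)=p_z(\tuple{x}) \qquad (\max \tuple{x}<z).
\]
Call $R \subseteq \omega$ \emph{large} if $\{p_z : z \in R\}$ is dense in some nonempty open set. Thus $\omega$ is large. No finite set is large, since the space has no isolated points. If a large set is split into finitely many pieces, then one piece is large, since a finite union of nowhere dense sets is nowhere dense.

Given $g^+ \colon [\omega]^{n+1} \to j$, we build large sets $\omega=R_0 \supseteq R_1 \supseteq \cdots$, numbers $y_i \in R_i$ with $y_i<\min R_{i+1}$, and a coloring $g \colon [\omega]^n \to j$, such that
\begin{equation}\label{E:copy}
f^+(y_{\tuple{x}},z)=f(\tuple{x}) \quad\text{and}\quad g^+(y_{\tuple{x}},z)=g(\tuple{x})
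\end{equation}
whenever $\tuple{x} \in [\omega]^n$, $\max \tuple{x}=i$, and $z \in R_{i+1}$.

\medskip
\noindent\emph{Construction.} Given $R_i$, choose a nonempty basic open set $U$ in which $\{p_z : z \in R_i\}$ is dense. This $U$ prescribes the colors of finitely many tuples. Pick $y_i \in R_i$ belonging to none of them. Then $U$ says nothing about tuples containing $y_i$, so the open set
\[
V=\{p \in U : p(y_{\tuple{x}})=f(\tuple{x}) \text{ for all } \tuple{x} \in [\omega]^n \text{ with } \max \tuple{x}=i\}
\]
is nonempty. Hence $\{z \in R_i : z>y_i \text{ and } p_z \in V\}$ is large. Split this set according to the finitely many values $g^+(y_{\tuple{x}},z)$ with $\max \tuple{x}=i$. Let $R_{i+1}$ be a large piece, and for each such $\tuple{x}$ let $g(\tuple{x})$ be the value of $g^+(y_{\tuple{x}},z)$ on that piece.

\medskip
\noindent\emph{Verification.} Let $A$ and $B$ be the sets that the inductive hypothesis gives for $g$. Equation \eqref{E:copy} holds for $z=y_\ell$ whenever $\ell>\max \tuple{x}$. Therefore $y_A$ and $y_B$ are homogeneous for $f^+$ with different colors, and $y_A \cup y_B$ is homogeneous for $g^+$. So $f^+$ works for $n+1$.
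\end{proof}

It remains to spread this coloring over the intervals of Lemma~\ref{L:intervals}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $f$ from Lemma~\ref{L:two_colors}, and take $a_i,m_i,b_i$ from Lemma~\ref{L:intervals} with $M=\omega$. Define $F \colon [\omega]^n \to k$ as follows. If $\tuple{x} \in [\omega]^n$ and $\tuple{z}$ consists of one point of $[a_i,b_i]$ for each $i \in \tuple{x}$, let $F(\tuple{z})=f(\tuple{x})$. Give all other tuples color $0$. By Lemma~\ref{L:intervals}, we have:
\begin{itemize}
\item[$(*)$] If $H$ is infinite and a tail of $H$ is homogeneous for $f$ with color $c$, then every infinite set computable from $m_H$ contains a tuple of $F$-color $c$.
\end{itemize}

Suppose $\Phi$ and $\Psi$ witness $\RT^n_k \sred \RT^n_j$. Let $G=\Phi(F)$ and $g(\tuple{x})=G(m_{\tuple{x}})$. Take $A$ and $B$ for $g$ as in Lemma~\ref{L:two_colors}, with $f$-colors $c \neq d$. For every infinite $H \subseteq A \cup B$, the set $m_H$ is homogeneous for $G$, so $\Psi(m_H)$ is an infinite homogeneous set for $F$.

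By $(*)$, the set $\Psi(m_A)$ contains a tuple $\tuple{z}$ of color $c$. Choose $u$ so that $m_u$ exceeds the use of the computations showing this, and let
\[
H=\{i \in A : i<u\} \cup \{i \in B : i \geq u\}.
\]
Since $m_H$ and $m_A$ agree below $m_u$, the set $\Psi(m_H)$ still contains $\tuple{z}$. By $(*)$, it also contains a tuple of color $d$. So it is not homogeneous for $F$, a contradiction.
\end{proof}

The argument needs the reduction to be strong because $F$ is defined from the intervals, and so Lemma~\ref{L:intervals} says nothing about computations that consult $F$. On the other hand, we never used that $G$ is computable from $F$.

\section{Omniscient reductions}\label{S:soc}

Following Monin and Patey \cite{MP}, write $\mathsf{P} \soc \mathsf{Q}$ if for every instance $X$ of $\mathsf{P}$ there is an instance of $\mathsf{Q}$, of any complexity, each solution to which computes a solution to $X$. They asked whether $\RT^n_{j+1} \soc \RT^n_j$, and whether $\RT^{n+1}_j \soc \RT^n_j$, for $n,j \geq 2$ \cite[Questions 3.1 and 3.2]{MP}. The next theorem gives a negative answer to the first question. As they observe, a negative answer to the second follows, since $\RT^n_{j+1} \sred \RT^{n+1}_2$ \cite{BR,HJ}. The case $n=1$ of the theorem is due to Hirschfeldt and Jockusch \cite{HJ} and Patey \cite{Patey}.

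Here we use the theorem of Galvin and Prikry \cite{GP}, which says that Lemma~\ref{L:Galvin} holds for every Borel set $\mathcal{O}$.

\begin{theorem}\label{T:soc}
For every $n \geq 1$, there is an $F \colon [\omega]^n \to k$ such that every $G \colon [\omega]^n \to j$ has an infinite homogeneous set computing no infinite homogeneous set for $F$.
\end{theorem}

\begin{proof}
For each functional $\Psi$ and finite set $E$, the class
\[
\mathcal{B}_{\Psi,E}=\{T \in [\omega]^\omega : \Psi(E \cup T) \text{ is total and is an infinite set}\}
\]
is Borel. Apply the Galvin--Prikry theorem to these countably many classes in turn, obtaining a decreasing sequence of infinite sets, and let $M$ be an infinite set almost contained in each of them. Then for each $\Psi$ and $E$, the infinite subsets of some tail of $M$ lie all inside or all outside $\mathcal{B}_{\Psi,E}$. Apply Lemma~\ref{L:intervals} to this $M$, and define $F$ as in the proof of Theorem~\ref{T:main}. Given $G$, define $A$, $B$, $c$, and $d$ as in that proof.

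We build an infinite $H \subseteq A \cup B$ by finite initial segments of its characteristic function, treating one functional $\Psi$ at each stage. First extend the current segment so that it contains a new element of $A$. Then append enough zeros to obtain a segment $\sigma$ such that $\Psi(m_H)$ is an infinite set either for all infinite $H$ extending $\sigma$ or for none. This is possible by the choice of $M$. In the second case the stage is over. In the first, $(*)$ allows us to continue $\sigma$ along $A$ until the output of $\Psi$ contains a tuple of color $c$, and then along $B$ until it contains a tuple of color $d$, each time going past the use.

In the end, $m_H$ is an infinite homogeneous set for $G$, and no $\Psi(m_H)$ is an infinite homogeneous set for $F$.
\end{proof}

\section{Questions}

Lemma~\ref{L:two_colors} concerns a single homogeneous set for a single $j$-coloring. Our argument thus does not decide what happens when several colorings may be solved in parallel, each by its own set.

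\begin{question}
Let $n \geq 2$. Is there an $F \colon [\omega]^n \to k$ such that any finitely many colorings $[\omega]^n \to j$, of any complexity, have infinite homogeneous sets whose join computes no infinite homogeneous set for $F$?
\end{question}

\appendix
\section{Proof of Galvin's lemma}\label{A:Galvin}

So that the proof of Theorem~\ref{T:main} rests on no outside result, we recall the standard argument by acceptance and rejection, which originates with Nash-Williams (see \cite{GP}).

\begin{proof}[Proof of Lemma~\ref{L:Galvin}]
Say that an infinite set $X$ \emph{accepts} a finite set $E$ if $E \cup T \in \mathcal{O}$ for all $T \in [X]^\omega$ with $E<T$. Say that $X$ \emph{rejects} $E$ if no infinite subset of $X$ accepts $E$. Both properties pass to infinite subsets of $X$. If some infinite subset of $M$ accepts $\emptyset$ we are done, so assume that $M$ rejects $\emptyset$.

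We claim that if $X$ rejects all subsets of a finite set $K$, then for some $x \in X$ above $K$, some infinite subset of $X$ rejects all subsets of $K \cup \{x\}$. Suppose not, and let $X_0=X$. Given $X_i$, pick $x_i \in X_i$ above $K$ and above all earlier choices. Then $X_i$ fails to reject some subset of $K \cup \{x_i\}$, necessarily of the form $E_i \cup \{x_i\}$ with $E_i \subseteq K$. Let $X_{i+1} \subseteq X_i$ accept it. Some $E$ equals $E_i$ for infinitely many $i$. If $T$ is an infinite subset of $\{x_i : E_i=E\}$ with least element $x_i$, then $T \setminus \{x_i\} \subseteq X_{i+1}$, so $E \cup T \in \mathcal{O}$. Thus $\{x_i : E_i=E\}$ accepts $E$, although $X$ rejects $E$. This proves the claim.

Iterating the claim from $K=\emptyset$ and $X=M$, we obtain an infinite $Z \subseteq M$, each finite subset of which is rejected by some set. Since $\mathcal{O}$ is open, each of its members has a finite initial segment that is accepted by every infinite set, and hence rejected by none. So $[Z]^\omega$ is disjoint from $\mathcal{O}$.
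\end{proof}

\end{document}
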